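\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of universal inequalities on lattices]{A short proof of the Payne-P\'olya-Weinberger, Hile-Protter and Yang inequalities on integer lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the universal inequalities of Hua, Lin and Su for Dirichlet eigenvalues on finite subsets of $\Z^n$. Yang's first inequality is obtained, in a sharper form, from Lagrange's identity for the kernel $|x-y|^2$, without trial functions, commutators or sum rules. The other three inequalities follow from it with no restriction on the eigenvalues.
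\end{abstract}

\maketitle

\section{Introduction}

For the Dirichlet Laplacian on a bounded domain in $\R^n$, the eigenvalue $\lambda_{k+1}$ can be bounded in terms of $\lambda_1,\dots,\lambda_k$ and $n$ alone. The first such universal bound is due to Payne, P\'olya and Weinberger \cite{PPW56}. It was strengthened by Hile and Protter \cite{HP80}, and then by Yang \cite{Yan91}, who showed that
$$\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\leq\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i.$$
The survey \cite{Ash99} describes these results and the implications among them.

We are concerned with the discrete problem. Two points of $\Z^n$ are adjacent, written $x\sim y$, if their Euclidean distance $|x-y|$ is $1$. Let $\Omega\subset\Z^n$ be a finite set with $N$ points. Every function $u:\Omega\to\R$ is extended by zero to $\Z^n$, and the Dirichlet Laplacian is
$$\Delta_\Omega u(x)=\frac1{2n}\sum_{y\sim x}u(y)-u(x),\qquad x\in\Omega.$$
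From now on $\lambda_1\leq\dots\leq\lambda_N$ are the eigenvalues of $-\Delta_\Omega$.

Motivated by a question of Chung and Oden \cite{CO00}, Hua, Lin and Su \cite{HLS17} found lattice versions of the classical inequalities. The next four theorems contain their main results. In each of them $\Omega$ is an arbitrary finite subset of $\Z^n$ and $1\leq k\leq N-1$. A positive number divided by zero is read as $+\infty$.

\begin{thm}[Payne-P\'olya-Weinberger type inequality]\label{thm:PPW}
\begin{equation}\label{eq:PPW}\tag{PPW}
\lambda_{k+1}-\lambda_k\leq\frac4n\,\frac{\sum_{i=1}^k\lambda_i}{\sum_{i=1}^k(1-\lambda_i)}.
\end{equation}
\end{thm}

\begin{thm}[Hile-Protter type inequality]\label{thm:HP}
\begin{equation}\label{eq:HP}\tag{HP}
\sum_{i=1}^k\frac{\lambda_i}{\lambda_{k+1}-\lambda_i}\geq\frac n4\sum_{i=1}^k(1-\lambda_i).
\end{equation}
\end{thm}

\begin{thm}[Yang type first inequality]\label{thm:Y1}
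We have
\begin{equation}\label{eq:sharp}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2(1-\lambda_i)\leq\frac2n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i(2-\lambda_i).
\end{equation}
In particular, since $\lambda_i(2-\lambda_i)\leq2\lambda_i$,
\begin{equation}\label{eq:Y1}\tag{Yang-1}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2(1-\lambda_i)\leq\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i.
\end{equation}
\end{thm}

\begin{thm}[Yang type second inequality]\label{thm:Y2}
\begin{equation}\label{eq:Y2}\tag{Yang-2}
\lambda_{k+1}\leq\frac{(1+\frac4n)\sum_{i=1}^k\lambda_i-\sum_{i=1}^k\lambda_i^2}{\sum_{i=1}^k(1-\lambda_i)}.
\end{equation}
\end{thm}

The form of Theorem~\ref{thm:Y1} proved in \cite{HLS17} is \eqref{eq:Y1}. Theorem~\ref{thm:Y2} appears there under the hypothesis $\lambda_{k+1}\leq1+\frac4n$, which was removed by Liu \cite{Liu26}. The sharper form \eqref{eq:sharp} also improves the estimate $\lambda_2\leq9\lambda_1$ of \cite{HLS17}.

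\begin{coro}\label{coro:ratio}
If $\Omega\subset\Z^n$ is finite and has at least two points, then
$$\frac{\lambda_2}{\lambda_1}\leq\frac{\sqrt{n+1}+1}{\sqrt{n+1}-1}\leq3+2\sqrt2.$$
\end{coro}

Two routes to inequalities of Yang's type are known. The first is taken in \cite{HLS17} and in the extensions by Hua and Yadin \cite{HY24} and by Liu \cite{Liu26}. It multiplies each eigenfunction by a coordinate, projects off the first $k$ eigenfunctions, and applies the variational principle and a refined Cauchy-Schwarz inequality. The second and shorter route is the commutator method of Harrell and Stubbe \cite{HS97,HS11}; see also Levitin and Parnovski \cite{LP02}. It expresses the first and second commutators with a coordinate through two sum rules, combines these into a double sum over the spectrum, and removes one block of that sum by antisymmetry.

Our proof replaces these steps by the chain
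\begin{equation}\label{eq:chain}
Q(A_+,A^2)\leq Q(A_+,A_+^2)\leq Q(A_+^2,A).
\end{equation}
Here $A=\lambda_{k+1}I+\Delta_\Omega$, the matrix $A_+$ is its positive part, and $Q$ is the entrywise pairing of matrices with weight $\frac12|x-y|^2$. Both inequalities hold because squared distance is a kernel of negative type, a classical fact (see \cite{Sch38}). The two ends of the chain are explicit because $A$ only connects adjacent points. The estimate that results is the one given by the Harrell-Stubbe identity, which is the closest earlier work (see Remark~\ref{rem:HS}). The contribution here is the derivation, which needs only one quadratic identity, used twice.

One further elementary inequality gives
$$\eqref{eq:Y1}\Longrightarrow\eqref{eq:Y2}\Longrightarrow\eqref{eq:HP}\Longrightarrow\eqref{eq:PPW}$$
for every $k$. In \cite{HLS17} the first implication requires $\lambda_{k+1}\leq1+\frac4n$, and \eqref{eq:HP} has its own variational proof.

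Section~\ref{s:pre} fixes notation and records the elementary facts we need. The four theorems are proved in Section~\ref{s:proof}, and Corollary~\ref{coro:ratio} in Section~\ref{s:app}. No proof relies on a result from the works cited.

\section{Preliminaries}\label{s:pre}

All matrices are real and indexed by $\Omega$. We write $-\Delta_\Omega=I-P$, where $P_{xy}=\frac1{2n}$ if $x\sim y$ and $P_{xy}=0$ otherwise. Fix real eigenfunctions $u_1,\dots,u_N$ with
$$Pu_i=(1-\lambda_i)u_i,\qquad\sum_{x\in\Omega}u_i(x)u_j(x)=\delta_{ij}.$$

\begin{defn}
For matrices $B$ and $C$, put
$$Q(B,C):=\frac12\sum_{x,y\in\Omega}|x-y|^2B_{xy}C_{xy}.$$
This is a symmetric bilinear form.
\end{defn}

\begin{lemma}[Lagrange's identity]\label{lem:Lag}
For $f:\Omega\to\R$ and $w\in\R^n$,
$$\frac12\sum_{x,y}|x-y|^2f(x)f(y)=\Big(\sum_xf(x)\Big)\Big(\sum_xf(x)|x-w|^2\Big)-\Big|\sum_xf(x)(x-w)\Big|^2.$$
In particular, the left side is nonpositive when $\sum_xf(x)=0$.
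\end{lemma}

\begin{proof}
Substitute $|x-y|^2=|x-w|^2+|y-w|^2-2(x-w)\cdot(y-w)$.
\end{proof}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and define
$$Du(w):=\frac1{2n}\sum_{y\sim w}u(y)(y-w)=\frac1{2n}\sum_{\alpha=1}^n\big(u(w+e_\alpha)-u(w-e_\alpha)\big)e_\alpha.$$

\begin{lemma}\label{lem:grad}
For every $i$, we have $\sum_{w\in\Omega}|Du_i(w)|^2\leq\frac1n\lambda_i(2-\lambda_i)$.
\end{lemma}

\begin{proof}
For $w\in\Omega$, the mean of $u_i$ over the $2n$ lattice neighbors of $w$ is $c=(1-\lambda_i)u_i(w)$. Using $(s-t)^2\leq2(s-c)^2+2(t-c)^2$ in each coordinate direction, we get
$$n|Du_i(w)|^2\leq\frac1{2n}\sum_{y\sim w}(u_i(y)-c)^2=\frac1{2n}\sum_{y\sim w}u_i(y)^2-(1-\lambda_i)^2u_i(w)^2.$$
The sum of the right side over $w\in\Omega$ is at most $1-(1-\lambda_i)^2$.
\end{proof}

The following sign conditions are not needed for Theorem~\ref{thm:Y1}, only for its consequences.

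\begin{prop}\label{prop:sign}
We have $\lambda_1>0$. If $P\neq0$, then $\sum_{i=1}^k(1-\lambda_i)>0$ for $1\leq k\leq N-1$.
\end{prop}

\begin{proof}
Among the points where $|u_1|$ is maximal, choose $x$ with the largest first coordinate. Then $|u_1(x+e_1)|<|u_1(x)|$, so $|Pu_1(x)|<|u_1(x)|$ and $\lambda_1>0$. The numbers $1-\lambda_i$ are nonincreasing and add up to $\operatorname{tr}P=0$. Unless they all vanish, every proper initial sum is therefore positive.
\end{proof}

\section{Proof of main results}\label{s:proof}

We begin with Yang's first inequality.

\begin{proof}[Proof of Theorem~\ref{thm:Y1}]
Put $a_i=\lambda_{k+1}-\lambda_i$ and $E_i=u_iu_i^{T}$, and let
$$A=P+(\lambda_{k+1}-1)I,\qquad A_+=\sum_{i\leq k}a_iE_i,\qquad A_-=\sum_{j>k}|a_j|E_j.$$
Then $A=A_+-A_-$ and $A^2=A_+^2+A_-^2$. For $i\neq j$ the function $f=u_iu_j$ has sum zero, so $Q(E_i,E_j)\leq0$ by Lemma~\ref{lem:Lag}. By bilinearity, $Q(A_+,A_-^2)\leq0$ and $Q(A_+^2,A_-)\leq0$. These are the two inequalities in \eqref{eq:chain}. Its two ends give
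\begin{equation}\label{eq:ends}
\sum_{i=1}^ka_i\,Q(E_i,A^2)\leq\sum_{i=1}^ka_i^2\,Q(E_i,A).
\end{equation}

We evaluate both sides. Since $|x-y|^2A_{xy}=P_{xy}$, we have
$$Q(E_i,A)=\tfrac12(1-\lambda_i).$$
Next, $(E_i)_{xy}(A^2)_{xy}=\sum_{w\in\Omega}f_w(x)f_w(y)$, where $f_w(x)=A_{wx}u_i(x)$. The three sums in Lemma~\ref{lem:Lag} are
\begin{align*}
\sum_xf_w(x)&=Au_i(w)=a_iu_i(w),\\
\sum_xf_w(x)|x-w|^2&=Pu_i(w)=(1-\lambda_i)u_i(w),\\
\sum_xf_w(x)(x-w)&=Du_i(w).
\end{align*}
Applying that lemma to $f_w$ and summing over $w\in\Omega$, we find
$$Q(E_i,A^2)=a_i(1-\lambda_i)-\sum_{w\in\Omega}|Du_i(w)|^2.$$
Thus \eqref{eq:ends} reads
\begin{equation}\label{eq:HS}
\sum_{i=1}^ka_i^2(1-\lambda_i)\leq2\sum_{i=1}^ka_i\sum_{w\in\Omega}|Du_i(w)|^2,
\end{equation}
and Lemma~\ref{lem:grad} gives \eqref{eq:sharp}.
\end{proof}

\begin{rem}\label{rem:HS}
Inequality \eqref{eq:HS} is what the abstract inequality of Harrell and Stubbe \cite{HS97} (see also \cite[Section~2]{LP02}) gives for $-\Delta_\Omega$ after summing over the coordinate functions. The terms $Q(A_+,A_-^2)$ and $Q(A_+^2,A_-)$ that we discarded make up the remainder in their trace identity, which is derived with spectral projections in \cite[Section~2]{HS11}. The block that they cancel by antisymmetry corresponds to the middle term of \eqref{eq:chain}, which we never have to expand. The improvement of \eqref{eq:sharp} over \eqref{eq:Y1} comes from Lemma~\ref{lem:grad} alone.
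\end{rem}

The other inequalities follow by changing the weights in \eqref{eq:Y1}. Monotonicity arguments are standard for this purpose, see \cite{Ash99,HLS17}. We use only that the summand changes sign once.

\begin{proof}[Proof of Theorems~\ref{thm:Y2}, \ref{thm:HP} and \ref{thm:PPW}]
If $P=0$, then every $\lambda_i$ equals $1$ and all three statements are trivial. Assume $P\neq0$, so that $\sum_{i\leq k}(1-\lambda_i)>0$ by Proposition~\ref{prop:sign}. Put $z=\lambda_{k+1}>0$ and
$$q(t)=(z-t)(1-t)-\frac4nt.$$
Since $q(0)>0>q(z)$, the quadratic $q$ has exactly one zero $r$ in $(0,z)$, and $(r-t)q(t)\geq0$ on $[0,z]$. Equivalently,
\begin{equation}\label{eq:cross}
(z-r)\,q(t)\leq(z-t)\,q(t),\qquad0\leq t\leq z.
\end{equation}

Now \eqref{eq:Y1} says that $\sum_{i\leq k}(z-\lambda_i)q(\lambda_i)\leq0$. Summing \eqref{eq:cross} over $t=\lambda_1,\dots,\lambda_k$ gives $\sum_{i\leq k}q(\lambda_i)\leq0$, which rearranges to \eqref{eq:Y2}.

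For \eqref{eq:HP} and \eqref{eq:PPW} we may assume $\lambda_k<z$. Dividing \eqref{eq:cross} by $z-t$ before summing, we obtain
$$(z-r)\sum_{i=1}^k\Big(1-\lambda_i-\frac4n\,\frac{\lambda_i}{z-\lambda_i}\Big)\leq\sum_{i=1}^kq(\lambda_i)\leq0,$$
which is \eqref{eq:HP}. Finally, \eqref{eq:PPW} follows from \eqref{eq:HP} because $z-\lambda_i\geq z-\lambda_k$ for $i\leq k$.
\end{proof}

\section{Applications}\label{s:app}

The case $k=1$ of \eqref{eq:sharp} controls the ratio of the first two eigenvalues.

\begin{proof}[Proof of Corollary~\ref{coro:ratio}]
We may assume $\lambda_2>\lambda_1$. Put $s=\sqrt{n+1}$, and let $\mu=1-\lambda_1<1$ be the largest eigenvalue of $P$. The entries of $P$ are nonnegative, so
$$|1-\lambda_2|=|\langle Pu_2,u_2\rangle|\leq\langle P|u_2|,|u_2|\rangle\leq\mu.$$
If $\mu\leq1/s$, this already gives
$$\frac{\lambda_2}{\lambda_1}\leq\frac{1+\mu}{1-\mu}\leq\frac{s+1}{s-1}.$$
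If $\mu>1/s$, we use \eqref{eq:sharp} with $k=1$, that is, $(\lambda_2-\lambda_1)\mu\leq\frac2n\lambda_1(1+\mu)$. Since $n=s^2-1$,
$$\frac{\lambda_2}{\lambda_1}\leq1+\frac2n\Big(1+\frac1\mu\Big)\leq1+\frac{2(1+s)}{s^2-1}=\frac{s+1}{s-1}.$$
The last expression decreases in $n$ and equals $3+2\sqrt2$ for $n=1$.
\end{proof}

\end{document}
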